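\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The constant problem for multiplicative Plancherel averages]{The Constant Problem for Multiplicative Plancherel Averages: Closed Form, Uniform Asymptotics, and Applications}
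\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q(t,s)$ be the expectation of $\prod_{i\ge1}(1+\e^{\eta(\lambda_i-i+\frac12-s)})^{-1}$ under the Poissonized Plancherel measure of parameter $t^2$. Cafasso, Mucciconi, and Ruzza found the large-$t$ behavior of $Q(t,xt)$ away from two critical values of $x$, up to an undetermined factor $\mathcal C(x)$ and with a power $t^{\mathcal A}$ whose exponent was given by an integral. We compute $\mathcal C(x)$ in closed form, prove that $\mathcal A=-\frac1{12}$ for every $\eta>0$, and continue the expansion to all orders. We also determine $Q(t,s)$ up to a factor $1+o(1)$ uniformly in $s\in\mathbb Z$, across both phase transitions. As applications, we obtain the whole lower tail of the $q$-deformed polynuclear growth model and prove the predicted condensation of the positive-temperature discrete Bessel process, with its sharp threshold.
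\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{Overview}

The Poissonized Plancherel measure of parameter $t^2$ gives an integer partition $\lambda$ the mass $\e^{-t^2}(t^{|\lambda|}\dim\lambda/|\lambda|!)^2$, where $\dim\lambda$ counts standard Young tableaux. For $\eta>0$, $t>0$, and $s\in\mathbb Z$, consider its multiplicative average
\[
Q(t,s)=\E_{t^2}\biggl[\prod_{i\ge1}\frac1{1+\e^{\eta(\lambda_i-i+\frac12-s)}}\biggr].
\]
This function describes the height of the $q$-deformed polynuclear growth model \cite{ABW,DLM} and the rightmost particle of the positive-temperature discrete Bessel process \cite{Bor,BB}. It is also a tau function of the cylindrical Toda equation \cite{CR}.

S.~Das, Y.~Liao, and M.~Mucciconi \cite{DLM} proved that $-t^{-2}\log Q(t,xt)$ has a limit $\mathcal F(x)$. M.~Cafasso, M.~Mucciconi, and G.~Ruzza computed $\mathcal F$ and found phase transitions at $x_*=-2(1-\e^{-\eta})/\eta$ and at $2$. By a Riemann--Hilbert analysis they obtained \cite[Theorem~1.5]{CMR}
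\begin{equation}\label{eq:CMR}
Q(t,xt)=\begin{cases}
\mathcal C(x)\,\e^{-t^2\mathcal F(x)}\bigl(1+O(t^{-1})\bigr)&\text{if }x<x_*,\\
\mathcal C(x)\,\vartheta\bigl(t\mathcal L(x)\big|\tfrac{\ii\pi}{\mathcal K(x)}\bigr)\,t^{\mathcal A}\,\e^{-t^2\mathcal F(x)}\bigl(1+O(t^{-1/2})\bigr)&\text{if }x_*<x<2,
\end{cases}
\end{equation}
where $\vartheta(z|\tau)=\sum_{n\in\mathbb Z}\e^{2\pi\ii nz+\ii\pi n^2\tau}$ and $\mathcal K,\mathcal L$ are recalled below. The factor $\mathcal C(x)$ was left undetermined, $\mathcal A$ was given as the mean of a long expression in theta functions, and the estimates require $x$ to stay away from $x_*$ and $2$. Finding $\mathcal C(x)$ (the \emph{constant problem}) and making the asymptotics uniform are posed as open problems in \cite[Remark~1.9 and Section~1.4]{CMR}. This paper solves both.

\subsection{Results}

Throughout, $\eta>0$ is fixed and
\[
q=\e^{-\eta},\qquad T=(1-q)t,\qquad (z;q)_\infty=\prod_{n\ge0}(1-zq^n),\qquad \Theta=\sum_{n\in\mathbb Z}q^{n^2/2}.
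\]
Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $\eta$ and on auxiliary indices, but never on $t$, $s$, or $k$.

\subsubsection{Large-$t$ asymptotic expansion}

For $K>\eta/2$ and $p=\e^{-2K}$, let
\[
\U(K)=(1-q)\prod_{n\ge1}\frac{(1-qp^n)(1-q^{-1}p^n)}{(1-p^n)^2},\qquad
\mathcal D(K)=p^{1/24}\prod_{n\ge1}(1-p^n).
\]
Here $\U$ is the product form of the function of \cite[Definition~1.1]{CMR}, and $\mathcal D$ is the Dedekind eta function at $\ii K/\pi$. By Lemma~\ref{lem:param}, $\U'$ decreases from $2$ to $0$. For $\kappa\in(0,2)$ we define $K_\kappa$ by $\U'(K_\kappa)=\kappa$.

\begin{definition}[Rate functions and prefactor]
Let $\Phi(0)=1-q$, let $\Phi'(\kappa)=(2K_\kappa-\eta)\kappa-2\,\U(K_\kappa)$ on $(0,2)$, and let $\Phi=0$ on $[2,+\infty)$. Set
\begin{equation}\label{eq:F}
\mathcal F(x)=\min_{\kappa\ge0}\Bigl\{\frac\eta2(x-\kappa)^2+\Phi(\kappa)\Bigr\}.
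\end{equation}
For $\kappa\in(0,2)$, with $\zeta$ the Riemann zeta function, set
\begin{equation}\label{eq:B}
\mathcal B(\kappa)=\e^{\zeta'(-1)}\,\frac{\mathcal D(\eta/2)}{\mathcal D(K_\kappa)}\,\bigl(-\U(K_\kappa)^3\,\U''(K_\kappa)\bigr)^{-1/24}.
\end{equation}
\end{definition}

We will see that $\Phi$ is $C^1$ and convex, with $\Phi''(\kappa)=2K_\kappa-\eta$ on $(0,2)$. For $x\le x_*$ the minimum in \eqref{eq:F} is at $\kappa=0$. For $x_*<x<2$ it is at
\[
\kappa(x)=\U'(\mathcal K(x))=-\mathcal L(x),\qquad\text{where $K=\mathcal K(x)$ solves}\quad \U(K)-K\U'(K)=-\tfrac12\eta x.
\]
Thus $\mathcal F,\mathcal K,\mathcal L$ are the functions in \eqref{eq:CMR}. With $I_0$ the modified Bessel function, we also put
\begin{gather*}
Q_0(t,s)=\frac{q^{s^2/2}\,\e^{-(1-q)t^2}}{(-\sqrt q;q)_\infty^2},\qquad
\Lambda=\frac{q^{\frac12-s}}{1-q}\,I_0(2T),\\
\widehat{\mathsf w}_k=\frac{\prod_{j=1}^{k-1}j!}{(2\pi)^{k/2}}\,\e^{k\eta(s-x_*t)}\Bigl(\frac q{2(1-q)^3t}\Bigr)^{k^2/2}\qquad(k\ge0).
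\end{gather*}
Note that $\Lambda\asymp t^{-1/2}\e^{\eta(s-x_*t)}$ for $t\ge1$.

\begin{theorem}[Asymptotic expansion]\label{thm:main}
Let $s\in\mathbb Z$ and $x=s/t$.
\begin{enumerate}[leftmargin=*]
\item For all $t>0$ we have $1+\Lambda\le Q(t,s)/Q_0(t,s)\le\e^\Lambda$. In particular, as $t\to+\infty$, uniformly for $x\le x_*$,
\[
Q(t,s)=(-\sqrt q;q)_\infty^{-2}\;\e^{-t^2\mathcal F(x)}\bigl(1+O(t^{-1/2}\e^{-\eta(x_*-x)t})\bigr).
\]
\item Fix $M>0$ and an integer $k_0\ge2\eta M+3$. As $t\to+\infty$, uniformly for $s\le x_*t+M\log t$,
\[
Q(t,s)=Q_0(t,s)\bigl(1+O(t^{-1})\bigr)\sum_{k=0}^{k_0}\widehat{\mathsf w}_k .
\]
\item Let $x_*<x<2$, $\kappa=\kappa(x)$, $\mathcal K=\mathcal K(x)$, and $\mathsf e=\frac1{t\kappa(2-\kappa)}+\frac1{t^2(2-\kappa)^3}$. There is $c>0$ such that, whenever $\mathsf e\le c$,
\begin{equation}\label{eq:main}
Q(t,s)=\mathcal C(x)\,\vartheta\bigl(t\mathcal L(x)\big|\tfrac{\ii\pi}{\mathcal K}\bigr)\,t^{-1/12}\,\e^{-t^2\mathcal F(x)}\bigl(1+O(\mathsf e)\bigr),
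\end{equation}
where
\[
\mathcal C(x)=\frac{\e^{\zeta'(-1)}}{\Theta}\sqrt{\frac\pi{\mathcal K}}\;\frac{\mathcal D(\eta/2)}{\mathcal D(\mathcal K)}\,\bigl(-\U(\mathcal K)^3\,\U''(\mathcal K)\bigr)^{-1/24}.
\]
On compact subsets of $(x_*,2)$ the error is $O(t^{-1})$. There, for every $n$, the product $\vartheta\,(1+O(\mathsf e))$ can be replaced by $\vartheta+\sum_{j=1}^{n-1}t^{-j}\vartheta_j+O(t^{-n})$, where $\vartheta_j$ is a finite linear combination of $z$-derivatives of $\vartheta(z|\ii\pi/\mathcal K)$ at $z=t\mathcal L(x)$, with coefficients smooth in $x$.
\end{enumerate}
\end{theorem}

\subsubsection{Uniform asymptotics}

The \emph{cylindric Plancherel measure} \cite{Bor,BB} gives $\lambda$ the mass
\begin{equation}\label{eq:cyl}
(q;q)_\infty\,\e^{-(1-q)t^2}\sum_{\mu\subseteq\lambda}q^{|\mu|}\biggl(\frac{T^{|\lambda/\mu|}\dim(\lambda/\mu)}{|\lambda/\mu|!}\biggr)^2 .
\end{equation}
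From now on $\lambda$ has this law, and $P_k(t)=\PP[\lambda_1\le k]$. Let $S$ be independent of $\lambda$, with $\PP[S=n]=q^{n^2/2}/\Theta$. It is known (see \cite{Bor} and \cite[Section~1.2.1]{DLM}) that
\begin{equation}\label{eq:conv}
Q(t,s)=\PP[\lambda_1+S\le s]=\frac1\Theta\sum_{k\ge0}q^{(s-k)^2/2}P_k(t).
\end{equation}
For $1\le k<2t$, set
\[
P_k^\circ(t)=\beta_k\,\mathcal B(k/t)\,t^{-1/12}\,\e^{-t^2\Phi(k/t)},\qquad
\beta_k=\frac{\prod_{j=1}^{k-1}j!}{(2\pi)^{k/2}\,k^{k^2/2-1/12}\,\e^{-3k^2/4+\zeta'(-1)}} .
\]
The classical expansion of the Barnes function gives $\beta_k=1+O(k^{-2})$.

\begin{theorem}[Lower tail of the first row]\label{thm:row}
For all $t>0$ and $k\ge0$ we have $P_k(t)\le\e^{-t^2\Phi(k/t)}$. Moreover, there are $N_0>0$ and smooth functions $\Phi_j$ on $(0,2)$, with $\Phi_j(\kappa)=O((2-\kappa)^{-3j})$, such that for every $n\ge1$
\[
\log\frac{P_k(t)}{P_k^\circ(t)}=\sum_{j=1}^{n-1}\frac{\Phi_j(k/t)}{t^{2j}}+O(N^{-2n}),\qquad N=t\Bigl(2-\frac kt\Bigr)^{3/2},
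\]
uniformly for $1\le k<2t$ with $N\ge N_0$.
\end{theorem}

Let $F_{\rm GUE}$ be the GUE Tracy--Widom distribution function. Put $\mathsf y=(2t-k)t^{-1/3}$ and $F_\infty(\mathsf y)=2^{1/24}\e^{\zeta'(-1)}\mathsf y^{-1/8}\e^{-\mathsf y^3/12}$. Define
\[
\widehat P_k(t)=\begin{cases}(q;q)_\infty\,\e^{-(1-q)t^2}&\text{if }k=0,\\
P_k^\circ(t)\,F_{\rm GUE}(-\mathsf y)/F_\infty(\mathsf y)&\text{if }1\le k<2t,\\
F_{\rm GUE}(-\mathsf y)&\text{if }k\ge2t.\end{cases}
\]

\begin{theorem}[Uniform asymptotics]\label{thm:uniform}
As $t\to+\infty$, uniformly for all $k\ge0$ and all $s\in\mathbb Z$,
\[
P_k(t)=\bigl(1+o(1)\bigr)\widehat P_k(t),\qquad
Q(t,s)=\frac{1+o(1)}\Theta\sum_{k\ge0}q^{(s-k)^2/2}\,\widehat P_k(t).
\]
\end{theorem}

The three theorems are proved in Section~\ref{sec:proofs}.

\begin{remark}
We have $\eta(x-x_*)=\int_0^{\kappa(x)}2K_\kappa\,\dd\kappa$, and $K_\kappa\asymp\log(4/\kappa)$ by Lemma~\ref{lem:param}. Hence $\mathsf e\to0$ as soon as $(s-x_*t)/\log t$ and $(2t-s)/t^{1/3}$ both tend to $+\infty$. So \eqref{eq:main} holds all the way from the window of Theorem~\ref{thm:main}(2) to the Tracy--Widom window.
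\end{remark}

\begin{remark}
By \eqref{eq:main}, $\mathcal A=-\frac1{12}$ for every $\eta$. This disagrees with the numerical evaluation discussed in \cite[Remark~8.2]{CMR}, which suggests that $\mathcal A$ diverges as $\eta\to+\infty$. We have not located the origin of the discrepancy, and our proofs do not use the Riemann--Hilbert analysis of \cite{CMR}. Formula \eqref{eq:B} passes an independent test. Its normalization is fixed in the proof at $\kappa=0$, and at the opposite end $\kappa=2$ it reproduces the known constant $2^{1/24}\e^{\zeta'(-1)}$ in the left tail of $F_{\rm GUE}$ \cite{DIK,BBD}; see \eqref{eq:at2}.
\end{remark}

\subsection{Methods}

We write $P_k(t)$ as the partition function of $k$ particles on the unit circle (Section~\ref{sec:integral}). This formula is a degeneration of one by J.~He and M.~Wheeler \cite{HW}. The same unitary integral was related to the Toda hierarchy, and solved at leading order in the physics literature, by J.~Hoppe, V.~Kazakov, and I.~Kostov \cite{HKK}. The shifted Cauchy transform and the elliptic solution in Section~\ref{sec:energy} follow the ideas of that paper and of \cite{KKN}. In this picture there is a single cut. It shrinks to a point as $x\downarrow x_*$ and fills the circle as $x\uparrow2$, and the theta function comes from the sum over $k$ in \eqref{eq:conv}.

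We expand the partition function by loop equations (Section~\ref{sec:loop}), a method made rigorous by K.~Johansson \cite{Joh}. For fixed off-critical models with analytic interactions, expansions to all orders are due to G.~Borot, A.~Guionnet, and K.~Kozlowski \cite{BGK}; see \cite{BGG} for discrete log-gases. The shape of \eqref{eq:B} is the one suggested by the genus-one formulas for matrix models \cite{EKK}. As in the work of P.~Deift, A.~Its, and I.~Krasovsky \cite{DIK}, the constant is fixed by integrating a differential identity from a solvable limit.

The main difficulty is uniformity at both ends. We overcome it with a single a priori inequality, Proposition~\ref{prop:apriori}. It combines Szeg\H o's inequality with a Gaussian linearization of the interaction (used for such integrals in \cite{Mur}); R.~Berman \cite{Ber} has related bounds for planar Coulomb gases. The only loss in this inequality is the very quantity we want to compute, and a continuity argument in $t$ then closes the estimate.

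\subsection{Open directions}

We claim no rate in Theorem~\ref{thm:uniform}, because for bounded $\mathsf y$ we rely on the known Tracy--Widom limit. Our estimates are not uniform as $\eta\downarrow0$, the regime of the KPZ equation. It would also be natural to apply the method to the Meixner ensembles, starting from the integrals of \cite{HW}.

\section{Applications}

\subsection{$q$-deformed polynuclear growth}

Let $\mathfrak h(0,t)$ be the height at the origin of the $q$-PNG model with droplet initial condition and nucleation intensity $2(1-q)$, as defined in \cite{ABW,DLM}. We need two facts about it. First, by \cite{IMS,DLM}, $\mathfrak h(0,t)+\chi$ has the law of $\lambda_1$, where $\chi$ is independent and $\E z^\chi=(q;q)_\infty/(qz;q)_\infty$. Second, by \cite{ABW}, $(\mathfrak h(0,t)-2t)/t^{1/3}$ converges in law to $F_{\rm GUE}$. Since $F_{\rm GUE}$ is continuous, it follows that
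\begin{equation}\label{eq:TW}
\sup_{k\ge0}\bigl|P_k(t)-F_{\rm GUE}(-\mathsf y)\bigr|\to0\qquad(t\to+\infty).
\end{equation}
The lower tail of $\mathfrak h(0,t)$ is computed up to a factor $\e^{o(t^2)}$ in \cite{DLM} and \cite[Theorem~2.1]{CMR}. The next result gives the uniform description asked for in \cite[Section~1.4]{CMR}.

\begin{theorem}[Uniform lower tail]
As $t\to+\infty$, uniformly for all $k\ge0$,
\[
\PP[\mathfrak h(0,t)\le k]=\bigl(1+o(1)\bigr)\,\frac{(q\,\e^{t\Phi'(k/t)};q)_\infty}{(q;q)_\infty}\,\widehat P_k(t).
\]
\end{theorem}

\begin{proof}
Write $(qz;q)_\infty/(q;q)_\infty=\sum_j\mathsf c_jz^j$, so that $\sum_j|\mathsf c_j|<\infty$. Comparing generating functions, $\PP[\mathfrak h(0,t)\le k]=\sum_j\mathsf c_jP_{k-j}$, with $P_i=0$ for $i<0$. We have $0\le P_{k-j}/P_k\le1$, and the ratio of products in the statement is at least $1$. By dominated convergence and Theorem~\ref{thm:uniform}, it suffices to show that $P_{k-j}/P_k-\e^{jt\Phi'(k/t)}\to0$ for each fixed $j\ge1$, along any sequence $(t,k)$ with $t\to+\infty$.

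Passing to a subsequence, there are three cases. If $\mathsf y$ is bounded above, both terms tend to $1$, by \eqref{eq:TW} and \eqref{eq:at2}. If $\mathsf y\to+\infty$ and $k/t\to2$, their ratio tends to $1$ by Theorem~\ref{thm:row} and \eqref{eq:at2}, because $\Phi''(2)=0$. If $k/t\le2-c$, then $\Phi'\le-c'$ on $[0,k/t]$, and both terms are $O(t^{1/12}\e^{-c't})$ by Theorem~\ref{thm:row}.
\end{proof}

\subsection{Positive-temperature discrete Bessel process}

This process can be realized as $\mathsf B=\{\lambda_i-i+\frac12+S:i\ge1\}\subset\mathbb Z+\frac12$; see \cite{Bor,BB}. It was predicted in \cite[Remark~2.5]{CMR} that $\mathsf B$ condenses onto a fully packed configuration when its rightmost point is conditioned to lie to the left of $x_*t$.

\begin{theorem}[Condensation]
Condition on $\max\mathsf B\le s$, and let $\mathsf v$ be the number of half-integers below $s$ that are not in $\mathsf B$.
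\begin{enumerate}[leftmargin=*]
\item The probability that $\mathsf v=0$ lies between $\e^{-\Lambda}$ and $(1+\Lambda)^{-1}$. As $t\to+\infty$, it tends to $1$ if and only if $s-x_*t-\frac1{2\eta}\log t\to-\infty$.
\item If $\eta(s-x_*t)/\log t\to\mathsf u\in(0,+\infty)\setminus(\mathbb Z+\frac12)$, then $\mathsf v$ converges in probability to the integer nearest to $\mathsf u$.
\end{enumerate}
\end{theorem}

\begin{proof}
On the conditioning event, $\mathsf v=s-S$. So the law of $\mathsf v$ is proportional to the terms of \eqref{eq:conv}, that is, to the weights $\mathsf w_k$ of \eqref{eq:weights}. In particular $\mathsf v=0$ has probability $Q_0/Q$, and (1) follows from Theorem~\ref{thm:main}(1). In Section~\ref{sec:left} we show that $\mathsf w_k\sim\widehat{\mathsf w}_k$ for $k\le k_0$ and that the other weights are negligible. Since $\widehat{\mathsf w}_k=t^{k\mathsf u-k^2/2+o(1)}$, (2) follows.
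\end{proof}

\subsection{The cylindrical Toda equation near $x_*$}

The step-like solution studied in \cite[Section~2.3]{CMR} has Flaschka variable $\mathfrak a(t,s)^2=Q(t,s+1)Q(t,s-1)/Q(t,s)^2$. Put $\Lambda_k=\widehat{\mathsf w}_k/\widehat{\mathsf w}_{k-1}$. Since $\Lambda_{k+1}/\Lambda_k\asymp t^{-1}$, at most two consecutive terms matter in Theorem~\ref{thm:main}(2). Hence, for $s\le x_*t+M\log t$ and $k_0$ fixed and large,
\[
\mathfrak a(t,s)^2=q+(1-q)^2\sum_{k=1}^{k_0}\frac{\Lambda_k}{(1+\Lambda_k)^2}+o(1).
\]
This is a train of solitons at $s=x_*t+(k-\frac12)\eta^{-1}\log t+O(1)$, like the asymptotic solitons of the ordinary Toda lattice \cite{BEK}.

\section{Unitary integral for the multiplicative average}\label{sec:integral}

Let $V(z)=T(z+z^{-1})$, $W_0=1$, and
\begin{equation}\label{eq:W}
W_k=\frac1{k!\,(1-q)^k}\int_{[-\pi,\pi]^k}\prod_{i<j}\frac{|z_i-z_j|^2}{|z_i-qz_j|^2}\prod_{i=1}^k\e^{V(z_i)}\frac{\dd\theta_i}{2\pi},\qquad z_i=\e^{\ii\theta_i}.
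\end{equation}
For a signed measure $\mu$ on the unit circle we write $\mu(f)=\int f\,\dd\mu$, $\mu_n=\mu(z^n)$, and $\Pi(\mu)=\sum_{n\ge1}q^n|\mu_n|^2/n$. Let $L=\sum_i\delta_{z_i}$. Since $\e^{\Pi(L)}=\prod_{i,j}(1-qz_i/z_j)^{-1}$, we have
\[
W_k=\E_{U(k)}\,\e^{\Pi(L)+L(V)},
\]
where the $z_i$ are the eigenvalues of a Haar unitary matrix of size $k$.

\begin{proposition}[cf.~\cite{HW}]
We have $P_k(t)=(q;q)_\infty\,\e^{-(1-q)t^2}W_k$. Consequently,
\begin{equation}\label{eq:weights}
Q(t,s)=Q_0(t,s)\sum_{k\ge0}\mathsf w_k,\qquad\mathsf w_k=q^{k^2/2-sk}\,W_k .
\end{equation}
\end{proposition}

\begin{proof}
By the Cauchy identity, $\e^{\Pi(L)+L(V)}=\sum_\mu q^{|\mu|}|\e^{T\sum z_i}s_\mu(z)|^2$, where $s_\mu$ are the Schur polynomials. By the Pieri rule, the coefficient of $s_\lambda$ in $\e^{T\sum z_i}s_\mu$ is $T^{|\lambda/\mu|}\dim(\lambda/\mu)/|\lambda/\mu|!$. The $s_\lambda$ with at most $k$ rows are orthonormal on $U(k)$, and the others vanish. Since \eqref{eq:cyl} is invariant under transposition, the first claim follows. The second follows from \eqref{eq:conv} and $\Theta=(q;q)_\infty(-\sqrt q;q)_\infty^2$.
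\end{proof}

For fixed $k$, Laplace's method at $\theta=0$ and the integral $\int_{\mathbb R^k}\prod_{i<j}(x_i-x_j)^2\e^{-\sum x_i^2/2}\dd x=(2\pi)^{k/2}\prod_{j=1}^kj!$ give
\begin{equation}\label{eq:Laplace}
W_k=\frac{\prod_{j=1}^{k-1}j!}{(2\pi)^{k/2}}\,\e^{2Tk}\bigl(2(1-q)^3t\bigr)^{-k^2/2}\bigl(1+O_k(t^{-1})\bigr).
\end{equation}

\section{Minimization of logarithmic energy}\label{sec:energy}

Let $H(z)=\log|1-z|-\log|1-qz|$ and $(H*\mu)(z)=\int H(z/u)\,\dd\mu(u)$. The energy associated with \eqref{eq:W} is
\[
\mathcal E[\mu]=-\mu(H*\mu)-\mu(V)=\sum_{n\ge1}\frac{1-q^n}n|\mu_n|^2-\mu(V).
\]
We minimize it over positive measures of real mass $k\in(0,2t)$.

We write $a=\eta/2$ and $\partial=z\frac{\dd}{\dd z}$, which is $-\ii\frac{\dd}{\dd\theta}$ on the circle. We also write
\[
z^\pm=\e^{\pm a}z,\qquad F^\pm(z)=F(z^\pm),\qquad\Delta F=F^--F^+ .
\]
The functions $E,Z,\psi,h$ and the constants $\gamma,c_0,c_1$, which depend on $K>a$, are defined in Appendix~\ref{app}.

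\subsection{Elliptic uniformization}

Let $v(w)=E(w+a)/E(w-a)$. Then $v'/v=\psi$, $v(w+2\pi\ii)=v(w)$, $v(w+2K)=\e^{2a}v(w)$, and $v(-w)=1/v(w)$.

\begin{lemma}\label{lem:slit}
There is an arc $\Gamma=\{\e^{\ii\theta}:|\theta|\le\alpha\}$, with $0<\alpha<\pi$, such that $v$ maps the cylinder $\mathscr R=\{|\Re w|<K\}/2\pi\ii\mathbb Z$ conformally onto the Riemann sphere minus the slits $\e^{\pm a}\Gamma$. The function $\psi$ is real on $\Re w=K$. Its two zeros are simple, lie on this line, and are mapped to $\e^{a\pm\ii\alpha}$.
\end{lemma}

\begin{proof}
On $\Re w=K$ we have $|v(w)|^2=v(w)v(2K-w)=\e^{2a}$, and $v(K)>0$. So $v(K+\ii b)=\e^{a+\ii\theta(b)}$, with $\theta$ real and odd and $\theta'(b)=\psi(K+\ii b)$. The mean of $Z$ is the same on all vertical lines in $0<\Re w<2K$. Hence $\theta'$ has mean zero and changes sign at least twice per period. Since $\psi$ has degree two, it has no other zeros, and these two are simple. Thus $\theta$ moves monotonically from $-\alpha$ to $\alpha$ and back, for some $\alpha>0$.

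The images of the two boundary circles of $\mathscr R$ therefore have winding number zero around every point off the slits. As $v$ has one pole in $\mathscr R$, it takes each such value exactly once. An interior point cannot share its value with a boundary point, since by openness nearby values off the slits would be taken twice. This proves conformality. Finally, $v$ maps $(-a,a)$ onto $(-\infty,0)$, so $\alpha<\pi$.
\end{proof}

Let $w(v)$ be the inverse map. For $u$ in the interior of $\Gamma$, let $w_\uparrow,w_\downarrow$ be the two solutions of $v(w)=u^+$ on $\Re w=K$, labeled so that $\psi(w_\uparrow)>0>\psi(w_\downarrow)$. On this line $\psi$ is the derivative of $\log|v|$ in $\Re w$. Therefore, as $z\to u$,
\begin{equation}\label{eq:exchange}
\bigl(w(z^-)+2K,\;w(z^+)\bigr)\to\begin{cases}(w_\uparrow,w_\downarrow)&\text{from }|z|>1,\\(w_\downarrow,w_\uparrow)&\text{from }|z|<1.\end{cases}
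\end{equation}

\begin{lemma}\label{lem:param}
We have $\U''<0$, and $\kappa=\U'(K)$ decreases from $2$ to $0$. With $\delta=\pi-\alpha$, uniformly for $K>a$,
\begin{equation}\label{eq:scales}
\frac{\dd\delta}{\dd K}=\sqrt{-\frac{\U''}{\U}},\qquad \U\asymp2-\kappa\asymp\delta^2,\qquad-\U''\asymp\kappa\asymp p,\qquad\U'''=O(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:heat}, $\partial_K\log v=-\psi'-\psi h$. At a zero $w_*$ of $\psi$ this gives $\pm\ii\,\dd\alpha/\dd K=-\psi'(w_*)\ne0$. By \eqref{eq:psi1}, $\U''/\U=-(\dd\alpha/\dd K)^2<0$. Next, $\U$ is analytic in $p$ for $|p|<1$, and
\begin{equation}\label{eq:Uends}
\U=1-q-\frac{(1-q)^3}q\,p+O(p^2),\qquad
\U=\e^{-\varepsilon/2}E(\varepsilon)=\varepsilon-\frac{\varepsilon^2}2+O(\varepsilon^3),\quad\varepsilon=2K-\eta.
\end{equation}
By compactness of $0\le p\le q$, this gives all claims not involving $\delta$, as well as $\U\asymp q-p$. As $K\downarrow a$ we have $v(K+\ii b)\to-\e^{a+\ii b}$ for each $b\in(0,\pi)$, so $\delta\to0$. Hence $\delta$ is increasing and $\delta\asymp\int_p^q(p'(q-p'))^{-1/2}\dd p'\asymp\sqrt{q-p}$.
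\end{proof}

\subsection{Equilibrium measure}

From now on $\kappa=k/t$ and $K=K_\kappa$, so that $N\asymp t\delta^3$. For a signed measure $\mu$ on the circle, put
\[
G_\mu(v)=\int\Bigl(\frac v{v-u^-}-\frac v{v-u^+}\Bigr)\dd\mu(u).
\]
Then $G_\mu^-+G_\mu^+$ is holomorphic in the annulus $\mathbb A=\{q<|z|<q^{-1}\}$, and
\[
\Delta G_\mu(z)=\int\mathsf H(z/u)\,\dd\mu(u),\qquad\mathsf H(z)=\frac{2z}{z-1}-\frac{qz}{qz-1}-\frac z{z-q}=-\mathsf H(1/z).
\]
On the circle, $\mathsf H=2\partial H$. Define the positive measure $\nu$ on $\Gamma$ by
\[
\dd\nu=\rho(\theta)\,\dd\theta,\qquad2\pi\rho=t\,\U\bigl(\psi(w_\uparrow)-\psi(w_\downarrow)\bigr).
\]

\begin{lemma}\label{lem:EL}
The measure $\nu$ has mass $k$, and $V+2H*\nu=\ell$ on $\Gamma$, where $\ell=-t\Phi'(\kappa)$. Moreover,
\begin{equation}\label{eq:y}
y(z):=\partial V(z)+\Delta G_\nu(z)=t\,\U\bigl(\psi(w(z^-))-\psi(w(z^+))\bigr),\qquad z\in\mathbb A\setminus\Gamma.
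\end{equation}
\end{lemma}

\begin{proof}
Since $\dd\theta=\psi\,\dd b$, the mass is $t\,\U$ times the mean of $\psi^2$ on $\Re w=K$. Both $\psi$ and $h'$ have mean zero there, so by \eqref{eq:Riccati} the mass is $t\,\U c_1=k$.

Let $\mathcal G(v)=t\,\U(\psi(w(v))-2c_0)$. Expanding at $w=a$ gives $\mathcal G(v)=-t\e^{-a}v+O(1/v)$ at infinity, and $\mathcal G(1/v)=\mathcal G(v)$. By \eqref{eq:exchange}, the outer minus the inner boundary value of $\mathcal G$ is $\pm2\pi\rho$ on $\e^{\mp a}\Gamma$. The same holds for $G_\nu$. By Liouville's theorem,
\begin{equation}\label{eq:calG}
\mathcal G(v)=G_\nu(v)-t\e^{-a}(v+v^{-1}).
\end{equation}
Applying $\Delta$ gives \eqref{eq:y}.

By \eqref{eq:Riccati}, $\Omega=kw-t\,\U h(w)$ is a primitive of $\mathcal G\,\dd v/v$. So, up to a constant,
\[
\Re\Omega=\int\log\Bigl|\frac{v-u^-}{v-u^+}\Bigr|\,\dd\nu(u)-t\e^{-a}\Re(v-v^{-1}).
\]
This is continuous across the slits, and $\Delta\Re\Omega=V+2H*\nu-k\eta$ on the circle. On $\Gamma$ we may evaluate $\Delta\Re\Omega$ using the points $w_\uparrow-2K$ and $w_\uparrow$, which gives $-2Kk+2t\,\U$. Hence $V+2H*\nu=-t\Phi'(\kappa)$ there.
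\end{proof}

Let $r(z)=\sqrt{(z-\e^{\ii\alpha})(z-\e^{-\ii\alpha})}$, with cut $\Gamma$. Consider a bounded holomorphic function on a neighborhood of $\Gamma$ with $\Gamma$ removed. We call it \emph{even} or \emph{odd} if its two boundary values on $\Gamma$ are equal or opposite. An even function extends holomorphically across $\Gamma$, and an odd function is $r$ times a holomorphic one.

\begin{lemma}\label{lem:regular}
We have $y=t\,(z+1)\,r(z)\,m(z)$, where $m$ is holomorphic in $\mathbb A$ and $|m|\asymp1$ for $|\log|z||\le a$, uniformly in $K$. The function $\phi=\ell-V-2H*\nu$ is nonnegative on the circle. For each $\epsilon\in(0,1)$ there is $c_\epsilon>0$ such that $\phi(\e^{\ii\theta})\ge c_\epsilon N$ for $\alpha+\epsilon\delta\le|\theta|\le\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, $y$ is odd with outer boundary value $2\pi\rho$. The density $\rho$ is positive inside $\Gamma$. It vanishes like a square root at the endpoints, because the zeros of $\psi$ are simple. So $y/r$ has no zero on $\Gamma$.

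Off $\Gamma$, since $\psi$ is an even elliptic function of degree two, $y(z)=0$ if and only if $w(z^-)=-w(z^+)$. This means $z^2=1$, so $z=-1$. There $\partial y=-2t\,\U\psi'/\psi$, evaluated at $w(-\e^a)\in(0,a)$. This is nonzero, because $\psi'$ vanishes only at the half-periods. Hence $m$ has no zero in $\mathbb A$.

On $|\log|z||=3a/2$ we have $|y|\le Ct$, since $\nu$ has mass at most $2t$. So $|m|\le C$ between these two circles. In $1<|z|<q^{-1}$, the Laurent coefficients of $z^0$ and $z^1$ in $y$ are $k$ and $T+q\nu_1$. One of them is at least $T/2$, so $\max_{|z|=\e^a}|m|\ge c$. Harnack's inequality for $\log(2C/|m|)$ now gives $|m|\asymp1$.

For $\alpha<\theta<\pi$, the derivative $\dd\phi/\dd\theta=-\ii y$ is real and nonzero. It is positive, because $\sqrt{\alpha-\theta}$ continues to $\ii\sqrt{\theta-\alpha}$ through $|z|>1$. Thus $\dd\phi/\dd\theta\ge ct(\pi-\theta)(\theta-\alpha)$. Integrating, and using the symmetry $\theta\mapsto-\theta$, completes the proof.
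\end{proof}

\begin{proposition}\label{prop:energy}
The measure $\nu$ minimizes $\mathcal E$ among positive measures of mass $k$. We have $\mathcal E[\nu]=t^2(\Phi(\kappa)-1+q)$, and $t\frac{\dd}{\dd t}\mathcal E[\nu]=-\nu(V)$ at fixed $k$. Moreover, $\Phi(\kappa)\to0$ as $\kappa\uparrow2$.
\end{proposition}

\begin{proof}
For every positive measure $\mu$,
\[
\mathcal E[\mu]=\mathcal E[\nu]-\ell\,(\mu(1)-k)+\mu(\phi)+\sum_{n\ge1}\frac{1-q^n}n|\mu_n-\nu_n|^2 .
\]
So $\nu$ is the minimizer. The minimum $e(t,k)$ is a convex function of $k>0$, and for $k<2t$ it has derivative $-\ell=t\Phi'(k/t)$. Since $-2Tk\le e(t,k)\le0$, integration from $k=0$ gives its value. As a function of $t$, $e$ is a differentiable minimum of affine functions, which gives its derivative. Finally, $\mathcal E[\mu]\ge(1-q)|\mu_1|^2-2T|\mu_1|\ge-(1-q)t^2$, with equality for the measure $t(1+\cos\theta)\dd\theta/\pi$ of mass $2t$. The last claim follows by continuity of $e$ in $k$.
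\end{proof}

From \eqref{eq:Uends} and $\Phi''=\log(q/p)$ we now obtain, as $\kappa\downarrow0$,
\begin{equation}\label{eq:at0}
\begin{gathered}
\Phi(\kappa)=(1-q)(1-2\kappa)+\frac{\kappa^2}2\log\frac{2(1-q)^3}\kappa+\frac{3\kappa^2}4+O(\kappa^3),\\
\mathcal B(\kappa)\sim\e^{\zeta'(-1)}(q;q)_\infty\,\kappa^{-1/12}.
\end{gathered}
\end{equation}
As $\kappa\uparrow2$, with an expansion that may be differentiated,
\begin{equation}\label{eq:at2}
\Phi(\kappa)=\tfrac1{12}(2-\kappa)^3+O\bigl((2-\kappa)^4\bigr),\qquad\mathcal B(\kappa)\sim2^{1/24}\e^{\zeta'(-1)}(2-\kappa)^{-1/8}.
\end{equation}
In particular, $\mathcal B(\kappa)\,t^{-1/12}\asymp(\kappa N)^{-1/12}$ uniformly on $(0,2)$.

\section{Loop equation analysis}\label{sec:loop}

In this section $k$ is an integer with $1\le k<2t$, and $\E$ refers to the probability density proportional to the integrand of \eqref{eq:W}. We put $\xi=L-\nu$, $G=G_\xi$, and
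\[
\R=-\log P_k(t)-t^2\Phi(\kappa)=-\log\bigl((q;q)_\infty W_k\bigr)-\mathcal E[\nu].
\]

\subsection{A priori estimates}

For a real continuous function $f$ on the circle, let $\|f\|^2=\sum_{n\ge1}n|\hat f_n|^2$. Szeg\H o's inequality states that
\begin{equation}\label{eq:Szego}
\E_{U(k)}\,\e^{L(f)}\le\e^{k\hat f_0+\|f\|^2}.
\end{equation}
Indeed, the left-hand side is a Toeplitz determinant, and after division by $\e^{k\hat f_0}$ it increases with $k$ to the strong Szeg\H o limit \cite[Chapter~6]{Sim}.

\begin{proposition}\label{prop:apriori}
For every such $f$ we have $\E\,\e^{L(\phi)+\xi(f)}\le\exp\bigl(\R+\|f\|^2/(1-q)\bigr)$. In particular, $\R\ge0$.
\end{proposition}

\begin{proof}
Let $g_0(z)=-2\int\log|z-u|\,\dd\nu(u)$. Expanding $\Pi(\nu+\xi)$, and using the definition of $\phi$ together with $\nu(\phi)=\xi(1)=0$, we get
\[
\Pi(L)+L(V+\phi)=-\mathcal E[\nu]+\Pi(\xi)+\xi(g_0)+\|g_0\|^2 .
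\]
We may assume $\hat f_0=0$. Then $\nu(f)$ is twice the scalar product of $g_0$ and $f$ associated with $\|\cdot\|$. So \eqref{eq:Szego} gives
\[
\E_{U(k)}\exp\bigl(\xi(g_0+f)+\|g_0\|^2\bigr)\le\e^{\|f\|^2}.
\]
Let $g=2\Re\sum_{n\ge1}\sqrt{q^n/n}\;\mathsf g_nz^n$, with $\mathsf g_n$ independent standard complex Gaussians. Then $\e^{\Pi(\xi)}=\E_g\e^{\xi(g)}$. Applying the last inequality to $f+g$,
\[
\e^{\mathcal E[\nu]}\,W_k\,\E\,\e^{L(\phi)+\xi(f)}\le\E_g\e^{\|f+g\|^2}=\prod_{n\ge1}\frac1{1-q^n}\exp\frac{n|\hat f_n|^2}{1-q^n}.
\]
This is the claimed bound. Taking $f=0$ and using $\phi\ge0$ gives $\R\ge0$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{eq:boot}
N\text{ is larger than a suitable constant, and}\quad\R\le\log N .
\end{equation}
The second assumption is removed in Section~\ref{sec:row}.

Let $\epsilon_0=\min\{\frac14,\frac a{2\pi}\}$ and $d(z)=\pi-|\arg z|$. For $\epsilon\in(\epsilon_0/2,\epsilon_0]$, set
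\begin{gather*}
\Nb_\epsilon=\bigl\{\e^{\sigma+\ii\theta}:|\theta|\le\alpha+\epsilon\delta,\ |\sigma|\le\epsilon(\pi-|\theta|)\bigr\},\\
\mathcal O_\epsilon=\bigl\{z^\pm:z\in\Nb_{\epsilon_0}\setminus\operatorname{int}\Nb_\epsilon\bigr\}.
\end{gather*}
Let $\Sigma_\epsilon$ be the positively oriented boundary of $\Nb_\epsilon$; it is a hexagon in the variable $\log z$. On $\Sigma_\epsilon$ we have $|z+1|\asymp|r|\asymp d\ge3\delta/4$. Hence
\begin{equation}\label{eq:geom1}
|y|\asymp t\,d^2\quad\text{on }\Sigma_\epsilon,\qquad\int_{\Sigma_\epsilon}d^{-j}\,|\dd z|\le C\delta^{1-j}\quad(j\ge2).
\end{equation}
Below, $\epsilon'$ denotes a number in $(\epsilon_0/2,\epsilon)$, and $\oint f$ stands for $\oint_{\Sigma_{\epsilon'}}f(z)\frac{\dd z}{2\pi\ii z}$. A disk of radius $c\,d(z)$ around any $z\in\Nb_{\epsilon'}$ lies in $\Nb_\epsilon$. So, for $v\in\mathcal O_\epsilon$ and $z\in\Nb_{\epsilon'}$,
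\begin{equation}\label{eq:geom2}
|v-z^\pm|\ge c\max\{d(v),d(z)\},\qquad\int_{\Sigma_{\epsilon'}}\frac{|\dd z|}{|v-z^\pm|^2}\le\frac C{d(v)} .
\end{equation}

Fix a smooth $\tau:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\epsilon_0/8]$ and to $0$ on $[\epsilon_0/4,+\infty)$. Put
\[
\bt=\prod_{i=1}^k\tau\Bigl(\frac{|\theta_i|-\alpha}\delta\Bigr),\qquad\langle\mathsf O\rangle=\frac{\E[\bt\,\mathsf O]}{\E\,\bt}.
\]
Let $\mathsf n$ be the number of particles with $|\theta_i|>\alpha+\epsilon_0\delta/8$. Let $\mathsf A$ be the event that all $|\theta_i|\le\alpha+\epsilon_0\delta/4$.

\begin{lemma}\label{lem:moments}
We have $1-\E\,\bt\le\E\,\mathsf n^2\le C\e^{-cN}$. For $j\ge1$ and $v\in\mathcal O_\epsilon$,
\[
\E\bigl[\mathbf 1_{\mathsf A}|G(v)|^j\bigr]\le C\,(\log N)^j\,d(v)^{-j}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:regular} and Proposition~\ref{prop:apriori} give $\E\,\e^{cN\mathsf n}\le N$, which implies the first claim.

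Let $v=z^\pm$, $d=d(v)$, and write $G(v)=\xi(f)$. If $|\log|z||\ge\epsilon d$, then $z$ is at distance at least $cd$ from the circle. Otherwise $|\arg z|\ge\alpha+\epsilon\delta$ and $d\asymp\delta$. In that case we multiply $f$ by a cutoff that passes from $1$ to $0$ between $|\theta|=\alpha+\epsilon_0\delta/4$ and $|\theta|=\alpha+\epsilon_0\delta/2$; this does not change $\xi(f)$ on $\mathsf A$. In both cases
\[
|f(u)|+d\,|\partial f(u)|\le\frac C{d+|u-z|}\qquad(|u|=1).
\]
So the real and imaginary parts of $f$ have squared norm at most $C\|f\|_{L^2}\|\partial f\|_{L^2}\le Cd^{-2}$. Now apply Proposition~\ref{prop:apriori} to $\pm d$ times each of them.
\end{proof}

\subsection{Loop equation and its inversion}

Let $\omega$ be an odd function on $\Nb_{\epsilon'}\setminus\Gamma$. By Lemma~\ref{lem:regular}, $Y=\omega/y$ is holomorphic on $\Nb_{\epsilon'}$.

\begin{lemma}
For every smooth function $\mathsf O$ of the particles on $\mathsf A$,
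\begin{equation}\label{eq:loop}
\Bigl\langle\mathsf O\cdot\frac12\oint\omega\,\Delta G\Bigr\rangle=\oint Y\langle\mathsf O\,G^-G^+\rangle-\Bigl\langle\sum_iY(z_i)\,\partial_i\mathsf O\Bigr\rangle+O\Bigl(\frac{\sup|Y|}\delta\,\E\bigl[\mathbf 1_{\mathsf A}\,\mathsf n\,|\mathsf O|\bigr]\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the integrand of \eqref{eq:W} by $Y(z_i)\,\mathsf O\,\bt$, apply $\partial_i$, integrate, and sum over $i$. The result is zero. The terms where $\partial_i$ hits $\mathsf O$ or $\bt$ give the last two terms of \eqref{eq:loop}. The others give $\mathsf O$ times
\[
\sum_i\Bigl(\partial Y(z_i)+Y(z_i)\,\partial V(z_i)+Y(z_i)\sum_{j\ne i}\mathsf H(z_i/z_j)\Bigr)=\frac14\oint Y\,(\partial V+\Delta G_L)^2 .
\]
This equality is a residue computation, using $\mathsf H(\e^\sigma)=2/\sigma+O(\sigma)$. Now $\partial V+\Delta G_L=y+\Delta G$, and both $y^2$ and $G^-+G^+$ are holomorphic inside the contour. So the right-hand side equals $\frac12\oint\omega\,\Delta G-\oint YG^-G^+$.
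\end{proof}

For $v_0\in\mathcal O_\epsilon$ and $w_0=w(v_0)$, define
\begin{align*}
F_{v_0}(v)&=-\frac{Z(w(v)-w_0)}{\psi(w_0)},&\omega_{v_0}&=\Delta F_{v_0}-\frac1{\psi(w_0)},\\
F_V(v)&=-t\,\U\,h(w(v)),&\omega_V&=\Delta F_V-2t\,\U .
\end{align*}
For $v_1\in\mathcal O_\epsilon$, let $g_{v_1}$ be the result of applying $\Delta$ to $v\mapsto vv_1/(v-v_1)^2$.

\begin{lemma}\label{lem:invert}
The functions $\omega_{v_0}$ and $\omega_V$ are odd. On $\Nb_{\epsilon'}$ we have $|\omega_{v_0}|\le C/d(v_0)$, and $X=\omega_V/y$ satisfies $|X|\le C/d$. On the event $\mathsf A$,
\[
\frac12\oint\omega_{v_0}\,\Delta G=G(v_0),\qquad\frac12\oint\omega_V\,\Delta G=\xi(V).
\]
Moreover, for $v_1\ne v_0$,
\begin{equation}\label{eq:S}
\mathsf S(v_0,v_1):=-\frac12\oint\omega_{v_0}\,g_{v_1}=-\frac{Z'(w(v_0)-w(v_1))}{\psi(w(v_0))\,\psi(w(v_1))}-\frac{v_0v_1}{(v_0-v_1)^2}.
\end{equation}
\end{lemma}

\begin{proof}
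Let $F$ be $F_{v_0}$ or $F_V$, and let $\omega$ be the corresponding function. By \eqref{eq:exchange} and $Z(w+2K)=Z(w)+1$, $\omega$ is odd and $F^-+F^+$ is even. Also $\oint\Delta G=2\xi(1)=0$. Therefore
\[
\frac12\oint\omega\,\Delta G=\frac12\oint\bigl(\Delta F\,\Delta G+(F^-+F^+)(G^-+G^+)\bigr)=\oint(F^-G^-+F^+G^+).
\]
This is minus the sum of the residues of $FG\,\dd v/v$ outside the two contours $\e^{\pm a}\Sigma_{\epsilon'}$.

The function $G$ vanishes at $0$ and $\infty$, and the only pole of $F_{v_0}$ has principal part $-v_0/(v-v_0)$. This gives the first identity. Next, $F_V\sim-t\e^{-a}v$ at $\infty$ and $F_V\sim t\e^{-a}/v$ at $0$. So $F_VG$ equals $T\xi(z)$ at $\infty$ and $-T\xi(z^{-1})$ at $0$, which gives the second identity. The same computation with $vv_1/(v-v_1)^2$ in place of $G$ gives \eqref{eq:S}.

We turn to the bounds. By \eqref{eq:geom2}, a disk of radius $c\,d(v_0)$ around $v_0$ avoids $\e^{\pm a}\Nb_{\epsilon'}$. By Koebe's quarter theorem, its image under $w(\cdot)$ contains a disk around $w_0$ of radius $\varrho=c'd(v_0)/|\psi(w_0)|$. This disk is embedded in $\mathscr R$. Hence $\varrho\le\pi$, and $w(z^\pm)-w_0$ is at distance at least $\varrho$ from the period lattice for $z\in\Nb_{\epsilon'}$. Now \eqref{eq:Zbound} gives $|\omega_{v_0}|\le C/d(v_0)$.

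Apply the same argument to the disk $|v|<\e^{-2a}$, where $w(0)=-a$ and $|w'(0)|=\e^a\U$, and use $w(1/v)=-w(v)$. It gives $|\U\,h(w(v))|\le C$ for $|\log|v||\le2a$. So $|\omega_V|\le Ct$ for $|\log|z||\le a$. By the maximum principle $|\omega_V/r|\le Ct$ there, and Lemma~\ref{lem:regular} gives $|X|\le C/|z+1|$.
\end{proof}

\subsection{Expansion of the correlators}

Let $\M_l(v_1,\dots,v_l)=\langle G(v_1)\cdots G(v_l)\rangle$ and $\M_0=1$. For a function $f$ on $\mathcal O_\epsilon^l$, write $|f|_\epsilon=\sup|f(v_1,\dots,v_l)|\,d(v_1)\cdots d(v_l)$.

\begin{proposition}\label{prop:corr}
There are functions $\M_{l,j}$, depending only on $K$ and the $v_i$, smooth in $K$ and holomorphic in the $v_i$, such that for all $l,n\ge0$ and $\epsilon\in(\epsilon_0/2,\epsilon_0]$,
\[
\Bigl|\M_l-\sum_{j<n}t^{-j}\M_{l,j}\Bigr|_\epsilon\le CN^{-n}(\log N)^{l+n},\qquad|\M_{l,j}|_\epsilon\le C\delta^{-3j}.
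\]
We have $\M_{l,j}=0$ if $l+j$ is odd, and $\M_{2,0}=\mathsf S$.
\end{proposition}

\begin{proof}
Take $\omega=\omega_{v_0}$ and $\mathsf O=G(v_1)\cdots G(v_l)$ in \eqref{eq:loop}. Note that
\[
\sum_{i'}Y(z_{i'})\,\partial_{i'}G(v_i)=L(Yg_{v_i})=\frac12\oint Yg_{v_i}\,(y+\Delta G).
\]
Write $\mathbf v=(v_1,\dots,v_l)$, and let $\mathbf v_i$ be this list with $v_i$ omitted. We obtain
\begin{equation}\label{eq:rec}
\begin{aligned}
\M_{l+1}(v_0,\mathbf v)={}&\sum_{i=1}^l\mathsf S(v_0,v_i)\,\M_{l-1}(\mathbf v_i)+\oint Y\,\M_{l+2}(z^-,z^+,\mathbf v)\\
&-\frac12\sum_{i=1}^l\oint Yg_{v_i}\bigl(\M_l(z^-,\mathbf v_i)-\M_l(z^+,\mathbf v_i)\bigr)+\mathrm{err}.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:invert}, \eqref{eq:geom1}, and \eqref{eq:geom2}, we have $|\mathsf S|_\epsilon\le C$ and, on $\Sigma_{\epsilon'}$,
\[
|Y|\le\frac C{t\,d^2\,d(v_0)},\qquad|g_{v_i}|\le\frac C{d\;d(v_i)} .
\]
Since $t^{-1}\int_{\Sigma_{\epsilon'}}d^{-4}|\dd z|\le C/N$, both integral operators in \eqref{eq:rec} have norm $O(1/N)$ from $|\cdot|_{\epsilon'}$ to $|\cdot|_\epsilon$. Each is $t^{-1}$ times an operator depending only on $K$. By Lemma~\ref{lem:moments} and the Cauchy--Schwarz inequality, $|\mathrm{err}|_\epsilon\le C\e^{-cN}$.

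Define $\M_{l,j}$ by equating powers of $t$ in \eqref{eq:rec} without the error term. This expresses $\M_{l+1,j}$ through $\M_{l-1,j}$, $\M_{l+2,j-1}$, and $\M_{l,j-1}$. The regularity, parity, and bounds of the coefficients follow by induction, and by holomorphy they do not depend on the contours.

We prove the remainder estimate by induction on $n$ and, for fixed $n$, on $l$. The case $n=0$ is Lemma~\ref{lem:moments}, and the case $l=0$ is trivial. For $(l+1,n)$, insert in \eqref{eq:rec} the estimate for $(l-1,n)$ at $\epsilon$, and those for $(l+2,n-1)$ and $(l,n-1)$ at $\epsilon'$.
\end{proof}

\subsection{Differential identity}

Let $\R_0=-\log P_k^\circ(t)-t^2\Phi(\kappa)=-\log(\beta_k\mathcal B(\kappa)t^{-1/12})$.

\begin{proposition}\label{prop:diff}
There are smooth functions $\varphi_j$ on $(0,2)$, with $\varphi_j=O(\delta^{-2-6j})$, such that under \eqref{eq:boot}, at fixed $k$ and for every $n\ge1$,
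\[
t\frac{\dd}{\dd t}\bigl(\R-\R_0-\log\E\,\bt\bigr)=-\sum_{j=1}^{n-1}t^{-2j}\varphi_j(\kappa)+O(\delta^{-2}N^{-2n}).
\]
\end{proposition}

\begin{proof}
We have $t\,\dd K/\dd t=-\U'/\U''$. By \eqref{eq:scales}, $|t\,\dd\alpha/\dd t|\le C/\delta$, and so $|t\,\partial_t\bt|\le C\delta^{-2}\mathsf n$. Differentiating the integral $W_k\,\E\,\bt$, and using Proposition~\ref{prop:energy} and Lemma~\ref{lem:moments},
\[
t\frac{\dd}{\dd t}(\R-\log\E\,\bt)=-\langle\xi(V)\rangle+O(\delta^{-2}\e^{-cN}).
\]
Take $\omega=\omega_V$ and $\mathsf O=1$ in \eqref{eq:loop}, and apply Proposition~\ref{prop:corr} with $2n+1$ in place of $n$. The function $X$ depends only on $K$ and $z$, and $\int|X|\,d^{-2}|\dd z|\le C\delta^{-2}$. Hence
\[
\langle\xi(V)\rangle=\sum_{j=0}^{n-1}t^{-2j}\varphi_j+O(\delta^{-2}N^{-2n}),\qquad\varphi_j=\oint X\,\M_{2,2j}(z^-,z^+).
\]
It remains to prove that $-\varphi_0=t\,\dd\R_0/\dd t=\frac1{12}+\kappa\mathcal B'(\kappa)/\mathcal B(\kappa)$.

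Put $w_1=w(z^-)+2K$ and $w_2=w(z^+)$. The last term of \eqref{eq:S} is constant at $(z^-,z^+)$ and does not contribute. So
\[
-\varphi_0=\oint X\,\frac{Z'(w_1-w_2)}{\psi(w_1)\psi(w_2)},\qquad X=-\frac{h(w_1)-h(w_2)}{\psi(w_1)-\psi(w_2)} .
\]
By \eqref{eq:exchange}, the integrand is meromorphic inside the contour, with poles only at the two endpoints of $\Gamma$. Let $z_*$ be an endpoint, $w_*$ the corresponding zero of $\psi$, and $\psi_j=\psi^{(j)}(w_*)$. Write $\log(z/z_*)=\frac12\psi_1\sigma^2$. Inverting the Taylor series of $\log v$ at $w_*$ gives $w_{1,2}=w_*+f(\pm\sigma)$, where
\[
f(\sigma)=\sigma+f_2\sigma^2+f_3\sigma^3+\cdots,\qquad f_2=-\frac{\psi_2}{6\psi_1},\qquad f_3=\frac{5\psi_2^2}{72\psi_1^2}-\frac{\psi_3}{24\psi_1}.
\]
Moreover, $\psi(w_*+f(\sigma))=\psi_1\sigma/f'(\sigma)$. Up to relative errors $O(\sigma^4)$, we find
\begin{align*}
\psi(w_1)-\psi(w_2)&=2\psi_1\sigma\bigl(1+(4f_2^2-3f_3)\sigma^2\bigr),\\
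\psi(w_1)\psi(w_2)&=-\psi_1^2\sigma^2\bigl(1+(4f_2^2-6f_3)\sigma^2\bigr),\\
Z'(w_1-w_2)&=-\tfrac14\sigma^{-2}\bigl(1-(2f_3+\tfrac43\gamma)\sigma^2\bigr),\\
h(w_1)-h(w_2)&=2c_1\sigma\bigl(1+(f_3-\tfrac13\psi_1^2/c_1)\sigma^2\bigr).
\end{align*}
The last line comes from integrating \eqref{eq:Riccati}, since $\int_{w_2}^{w_1}\psi\,\dd w=0$. The residue of $\sigma^{-2}\dd z/z$ is $\psi_1/2$, and that of $\sigma^{-4}\dd z/z$ is zero. So the contribution of $z_*$ is
\[
-\frac{c_1}{8\psi_1^2}\Bigl(8f_3-8f_2^2-\frac{4\gamma}3-\frac{\psi_1^2}{3c_1}\Bigr)=\frac1{24}-\frac{c_1}{24\psi_1^2}\Bigl(\frac{\psi_2^2}{\psi_1^2}-\frac{\psi_3}{\psi_1}-4\gamma\Bigr).
\]
By \eqref{eq:psi1} and $\gamma=-3\,\mathcal D'/\mathcal D$, we have $c_1/\psi_1^2=\U'/\U''$, and the last bracket equals
\[
\frac{\dd}{\dd K}\log\bigl(|\psi_1|\,\U^2\,\mathcal D^{12}\bigr)=-12\,\frac{\dd}{\dd K}\log\mathcal B .
\]
Adding the two endpoints and using $\dd\kappa=\U''\dd K$ completes the proof.
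\end{proof}

\section{Asymptotics for the multiplicative average}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:row}}\label{sec:row}

The inequality $P_k\le\e^{-t^2\Phi(k/t)}$ is the statement $\R\ge0$ if $1\le k<2t$, and it is obvious otherwise.

Fix $k\ge1$ and let $t$ vary. We have
\[
t\frac{\dd}{\dd t}\log N=\frac{4+\kappa}{2(2-\kappa)}\asymp\delta^{-2}.
\]
Thus $N$ increases with $t$, and the integral of $\delta^{-2}N^{-2j}$ against $\dd t'/t'$ over $[t,+\infty)$ is $O(N^{-2j})$ for $j\ge1$. Comparing \eqref{eq:Laplace} with \eqref{eq:at0} shows that $\R-\R_0\to0$ as $t\to+\infty$.

Suppose that $N\ge N_0$ at time $t$ and that $|\R-\R_0|\le1$ on $[t,+\infty)$. Since $\R_0\le\frac1{12}\log N+C$, assumption \eqref{eq:boot} holds on this half-line if $N_0$ is large. We may then integrate Proposition~\ref{prop:diff} from $t$ to $+\infty$. As $\log\E\,\bt=O(\e^{-cN})$, this gives
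\begin{equation}\label{eq:integrated}
\R_0-\R=\sum_{j=1}^{n-1}\frac{\Phi_j(\kappa)}{t^{2j}}+O(N^{-2n}),\qquad\Phi_j(\kappa)=-\kappa^{-2j}\int_0^\kappa\mu^{2j-1}\varphi_j(\mu)\,\dd\mu,
\end{equation}
and $t^{-2j}\Phi_j=O(N^{-2j})$. All constants are independent of $k$ and of $N_0$.

For $n=1$ and $N_0$ large, \eqref{eq:integrated} improves the supposed bound to $|\R-\R_0|\le\frac12$. By continuity in $t$, the supposition therefore holds on the whole half-line where $N\ge N_0$. So does \eqref{eq:integrated}. Since $\R_0-\R=\log(P_k/P_k^\circ)$, the theorem is proved.\qed

\subsection{Proof of Theorem~\ref{thm:main}, parts (1) and (2)}\label{sec:left}

On the circle, $|z_i-qz_j|^2=(1-q)^2+q|z_i-z_j|^2$. So \eqref{eq:W} gives $W_k\le q^{-k(k-1)/2}W_1^k/k!$, that is, $\mathsf w_k\le\mathsf w_1^k/k!$. Since $\mathsf w_0=1$ and $\mathsf w_1=\Lambda$, part (1) follows from \eqref{eq:weights}.

For part (2), \eqref{eq:Laplace} gives $\mathsf w_k=\widehat{\mathsf w}_k(1+O(t^{-1}))$ for $k\le k_0$. For all $k$, Theorem~\ref{thm:row} gives $\mathsf w_k\le\e^{-f(k)}/(q;q)_\infty$, where
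\[
f(k)=\tfrac12\eta k^2-\eta sk+t^2\bigl(\Phi(k/t)-\Phi(0)\bigr).
\]
This function is convex and $f(0)=0$. By \eqref{eq:at0}, for large $t$,
\[
f(k_0)=\tfrac12k_0^2\log t-k_0\eta(s-x_*t)+O(1)\ge k_0\log t .
\]
Hence $f(k)\ge k\log t$ for $k\ge k_0$, and $\sum_{k>k_0}\mathsf w_k=O(t^{-1})\,\mathsf w_0$.\qed

\subsection{Proof of Theorem~\ref{thm:main}, part (3)}

Now $\kappa=\kappa(x)$. Let $\Psi(\mu)=\frac\eta2(x-\mu)^2+\Phi(\mu)$. Then $\Psi(\kappa)=\mathcal F(x)$, $\Psi'(\kappa)=0$, and $\Psi''(\mu)=2K_\mu$, where $K_\mu=a$ for $\mu\ge2$. By \eqref{eq:scales}, for $0<\mu<2$,
\[
K_\mu\asymp\log\frac4\mu,\qquad|\Psi'''(\mu)|\le\frac C\mu,\qquad\Bigl|\frac{\mathcal B'(\mu)}{\mathcal B(\mu)}\Bigr|\le\frac C{\mu(2-\mu)} .
\]
Let $\mathsf m=t\min\{\kappa,2-\kappa\}$. It is large when $\mathsf e$ is small, and $\mathsf m^{-1}=O(\mathsf e)$. Write $j=k-t\kappa$ and $\Xi=\mathcal B(\kappa)\,t^{-1/12}\,\e^{-t^2\mathcal F(x)}$.

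For $|j|\le\mathsf m^{1/3}$, Theorem~\ref{thm:row} and Taylor's formula give
\begin{equation}\label{eq:central}
q^{(s-k)^2/2}P_k(t)=\Xi\;\e^{-\mathcal Kj^2}\bigl(1+O((1+|j|^3)\,\mathsf e)\bigr).
\end{equation}
Uniformly for $\mathcal K\ge a$, we have
\[
\sum_{k\in\mathbb Z}|j|^3\e^{-\mathcal Kj^2}\le C\sum_{k\in\mathbb Z}\e^{-\mathcal Kj^2},\qquad\sum_{k\in\mathbb Z}\e^{-\mathcal Kj^2}\ge\e^{-\mathcal K/4}.
\]

For $|j|>\mathsf m^{1/3}$ we use $q^{(s-k)^2/2}P_k\le\e^{-t^2\Psi(k/t)}$. We have $\Psi''\ge c\mathcal K$ on $[\kappa/2,3\kappa/2]$, so convexity gives $t^2(\Psi(k/t)-\mathcal F(x))\ge c\mathcal K\mathsf m^{1/3}|j|$. Also $\mathcal B(\kappa)t^{-1/12}\ge c\,\mathsf m^{-1/12}$. These terms therefore add up to at most
\[
C\,\Xi\,\mathsf m^{1/12}\e^{-c\mathcal K\mathsf m^{2/3}}\le C\,\Xi\,\mathsf m^{-1}\e^{-\mathcal K/4}.
\]
The same bound holds for the sum of $\Xi\,\e^{-\mathcal Kj^2}$ over this range. Thus \eqref{eq:conv} gives
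\[
Q(t,s)=\frac\Xi\Theta\bigl(1+O(\mathsf e)\bigr)\sum_{k\in\mathbb Z}\e^{-\mathcal K(k-t\kappa)^2}.
\]
By Poisson summation the last sum is $\sqrt{\pi/\mathcal K}\;\vartheta(t\mathcal L(x)|\ii\pi/\mathcal K)$. This proves \eqref{eq:main}.

If $x$ stays in a compact subset of $(x_*,2)$, then $\mathsf m\asymp t$ and the tails are smaller than any power of $t$. Use Theorem~\ref{thm:row} and Taylor's formula to higher order. The bracket in \eqref{eq:central} becomes $1+\sum_{i=1}^{n-1}t^{-i}\pi_i(j)+O(t^{-n}(1+|j|)^{3n})$, where the $\pi_i$ are polynomials with coefficients smooth in $x$. Each $\pi_i(j)\e^{-\mathcal Kj^2}$ is a linear combination of derivatives of $\e^{-\mathcal Kj^2}$. Summing over $k$ gives the full expansion.\qed

\subsection{Proof of Theorem~\ref{thm:uniform}}

The formula for $k=0$ is exact. Fix a large $\mathsf y_0$. By \eqref{eq:at2}, $P_k^\circ(t)/F_\infty(\mathsf y)\to1$ uniformly for $0<\mathsf y\le\mathsf y_0$. Since $F_{\rm GUE}(-\mathsf y_0)>0$, \eqref{eq:TW} then gives $P_k/\widehat P_k\to1$ uniformly for $\mathsf y\le\mathsf y_0$.

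For $k\ge1$ and $\mathsf y\ge\mathsf y_0$ we have $N^2=\mathsf y^3$, so $P_k/P_k^\circ=1+O(\mathsf y^{-3})$ by Theorem~\ref{thm:row}. Letting $t\to+\infty$ with $\mathsf y$ convergent, we recover $F_{\rm GUE}(-\mathsf y)/F_\infty(\mathsf y)=1+O(\mathsf y^{-3})$, the tail formula of \cite{DIK,BBD}. Hence $P_k/\widehat P_k=1+O(\mathsf y_0^{-3})$ in this range. As $\mathsf y_0$ is arbitrary, the first claim follows. The second follows because all terms of \eqref{eq:conv} are positive.\qed

\appendix

\section{Elliptic functions}\label{app}

Let $K>a=\eta/2$ and $p=\e^{-2K}$. By the Jacobi triple product identity,
\[
E(w):=2\sinh\frac w2\prod_{n\ge1}\frac{(1-p^n\e^w)(1-p^n\e^{-w})}{(1-p^n)^2}=\mathcal D(K)^{-3}\sum_{n\in\mathbb Z}(-1)^n\e^{-K(n+\frac12)^2+(n+\frac12)w}.
\]
This odd entire function has simple zeros on the lattice $\mathbb L=2K\mathbb Z+2\pi\ii\mathbb Z$. It satisfies $E'(0)=1$, $E(w+2\pi\ii)=-E(w)$, and $E(w+2K)=-\e^{w+K}E(w)$. Also $\U=\e^{-a}E(\eta)$.

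Let $Z=E'/E$ and $\gamma=-3\,\mathcal D'/\mathcal D$. Then $Z(w+2\pi\ii)=Z(w)$ and $Z(w+2K)=Z(w)+1$. The series gives $\partial_KE=\gamma E-E''$, hence $E'''(0)=\gamma$ and
\begin{equation}\label{eq:heat}
\partial_K\log E=\gamma-Z'-Z^2,\qquad Z(w)=\frac1w+\frac\gamma3w+O(w^3).
\end{equation}
The product shows that $Z(w)-\frac12\coth\frac w2$ is bounded for $|\Re w|\le K$, uniformly in $K>a$. So, uniformly in $K>a$,
\begin{equation}\label{eq:Zbound}
|Z(w)|\le\frac C{\min\{1,\operatorname{dist}(w,\mathbb L)\}}\qquad(|\Re w|\le2K).
\end{equation}
Set
\[
\psi(w)=Z(w+a)-Z(w-a),\quad h(w)=Z(w+a)+Z(w-a),\quad c_0=Z(\eta),\quad c_1=\U'/\U .
\]
The function $\psi$ is even and elliptic of degree two, with poles at $\pm a$.

\begin{lemma}
We have
\begin{equation}\label{eq:Riccati}
h'=c_1+2c_0\psi-\psi^2 .
\end{equation}
If $w_*=w_*(K)$ is a simple zero of $\psi$ and $\psi_j=\psi^{(j)}(w_*)$, then
\begin{equation}\label{eq:psi1}
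\psi_1^2=\frac{\U''}\U,\qquad\frac{\dd}{\dd K}\log\psi_1=\frac{\psi_2^2}{\psi_1^2}-\frac{\psi_3}{\psi_1}-2c_1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $h'+\psi^2-2c_0\psi$ is even and elliptic. By \eqref{eq:heat} it is regular at $a$, with value $\gamma-Z'(\eta)-Z(\eta)^2=c_1$. So it is constant, which is \eqref{eq:Riccati}.

By \eqref{eq:heat}, at fixed $w$,
\[
\partial_K\psi=-\psi''-(\psi h)',\qquad\partial_Kh=-h''-hh'-\psi\psi' .
\]
At $w_*$, \eqref{eq:Riccati} gives $h'=c_1$, $h''=2c_0\psi_1$, and $h'''=2c_0\psi_2-2\psi_1^2$. Differentiating \eqref{eq:Riccati} in $K$ and evaluating at $w_*$, we obtain
\[
\psi_1^2-c_1^2-2c_0(\psi_2+\psi_1h)=\partial_Kc_1-2c_0(\psi_2+\psi_1h).
\]
Hence $\psi_1^2=c_1^2+\partial_Kc_1=\U''/\U$. Finally, $\dd w_*/\dd K=\psi_2/\psi_1+h$ and $\partial_K\psi'=-\psi_3-\psi_2h-2c_1\psi_1$ at $w_*$. The chain rule gives the last identity.
\end{proof}

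\end{document}
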